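\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\tS}{\widetilde S}
\newcommand{\tH}{\widetilde H}
\DeclareMathOperator{\Cliff}{Cliff}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}

\title[Hyperelliptic, trigonal and tetragonal Fano varieties]{Hyperelliptic, trigonal and tetragonal Fano varieties of coindex three}
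\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify anticanonically embedded Fano 3-folds with canonical Gorenstein singularities that are cut out by quadrics whose relations are not generated by linear ones. Apart from quadric sections of del Pezzo 4-folds, they form exactly 127 families. We extend this classification, and the Przyjalkowski--Cheltsov--Shramov classification of hyperelliptic and trigonal 3-folds, to Fano varieties of coindex three in every dimension. Sharp degree bounds for the properties $N_0,\dots,N_3$ follow.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex Fano variety of dimension $n\geqslant3$ with canonical Gorenstein singularities. Assume that $-K_X\sim(n-2)H$, where $H$ is a Cartier divisor and $|H|$ has no base points. In this paper such an $X$ is called a \emph{Mukai variety}. For $n=3$ the only assumption on the Fano 3-fold is thus that $|-K_X|$ is free. The intersection $C$ of $n-1$ general members of $|H|$ is a smooth curve of genus $g$, where $H^n=2g-2$. Mukai varieties fall into four classes according to the Clifford index of $C$.

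1) \emph{Hyperelliptic} varieties: $\varphi_{|H|}$ is not an embedding. Here $\Cliff(C)=0$.

2) \emph{Trigonal} varieties: $\varphi_{|H|}$ is an embedding, but the ideal of the image is not generated by quadrics. Here $\Cliff(C)=1$.

3) \emph{Tetragonal} varieties: the ideal is generated by quadrics, but the relations among them are not generated by linear ones. Here $\Cliff(C)=2$, so $C$ has gonality four or is a smooth plane sextic.

4) Varieties with quadratic equations and linear relations. Here $\Cliff(C)\geqslant3$.

Przyjalkowski, Cheltsov and Shramov \cite{PCS} determined the first two classes for $n=3$. We determine the first three classes for all $n\geqslant3$. The main result is Theorem~\ref{thm:tetra}, on the third class, which is new already for 3-folds. We collect the tools in \S\,2, prove Theorem~\ref{thm:tetra} in \S\,3, treat the first two classes in \S\,4, and deduce degree bounds in \S\,5.

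We first recall what is known. The smooth case goes back to Iskovskikh \cite{Is} and Mukai \cite{Mu}. Fano 3-folds with canonical Gorenstein singularities for which $|-K_X|$ has base points were found by Jahnke and Radloff \cite{JR}. The degree is bounded by a theorem of Prokhorov.

\begin{theorem}[\cite{Pr}]\label{thm:Pr}
A Fano $3$-fold with canonical Gorenstein singularities has degree at most $72$. Only $\PP(1^3,3)$ and $\PP(1^2,4,6)$ have degree $72$.
\end{theorem}

For $d_1\geqslant\dots\geqslant d_s\geqslant0$, let $\FF(d_1,\dots,d_s)=\Proj\bigl(\bigoplus\cO_{\PP^1}(d_i)\bigr)$ be the rational scroll. We denote its tautological class by $M$ and the class of a fibre by $L$, and we put $f=\sum d_i$.

\begin{theorem}[{\cite[Theorems 1.5 and 1.6]{PCS}}]\label{thm:PCS}
Hyperelliptic Mukai $3$-folds form $47$ families $H_1,\dots,H_{47}$, of maximal degree $40$. The families $H_4,\dots,H_{47}$ come from double coverings of the scrolls $\FF(d_1,d_2,d_3)$ with
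\begin{equation}\label{eq:H}
f\geqslant3,\qquad 2f-4\leqslant\min(d_1+3d_2,\ 3d_1+d_3).
\end{equation}
Trigonal Mukai $3$-folds form $69$ families $T_1,\dots,T_{69}$, of maximal degree $54$. The families $T_4,\dots,T_{69}$ come from relative cubics in the scrolls $\FF(d_1,\dots,d_4)$ with
\begin{equation}\label{eq:T}
f\geqslant3,\qquad f-2\leqslant\min(3d_2,\ d_1+2d_3,\ 2d_1+d_4).
\end{equation}
\end{theorem}

By a \emph{del Pezzo variety} we mean a linearly normal variety $W$ with canonical Gorenstein singularities and $\omega_W\cong\cO_W(1-\dim W)$. These varieties were classified by Fujita \cite{Fu1,Fu2}. Our results are as follows.

\begin{theorem}\label{thm:tetra}
Let $X$ be a tetragonal Mukai variety of dimension $n\geqslant3$. Then exactly one of the following holds.

{\rm1)} $X$ is the intersection of a quadric with a del Pezzo variety $W\subset\PP^{n+d-1}$ of dimension $n+1$ and degree $d$, where $4\leqslant d\leqslant9$. Here $H^n=2d$.

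{\rm2)} $X=\varphi_{|M|}(V)$, where $V\subset\FF(d_1,\dots,d_{n+2})$ has canonical singularities and is the complete intersection of divisors
$$
Q_1\in|2M-b_1L|,\qquad Q_2\in|2M-b_2L|,\qquad b_1\geqslant b_2\geqslant1,\qquad b_1+b_2=f-2.
$$
Here $H^n=2f+4$, and either

\quad{\rm a)} $d_i=0$ for $i>5$, and $(d_1,\dots,d_5;b_2)$ is one of the $127$ collections in Table~\ref{tab}; or

\quad{\rm b)} $n\geqslant4$, $(d_1,\dots,d_{n+2})=(1^6,0^{n-4})$ and $b_1=b_2=2$.

Conversely, every variety of one of these forms with canonical singularities is a tetragonal Mukai variety, and all the cases occur. The collections in {\rm2)} give pairwise disjoint irreducible families: $127$ for $n=3$, and $128$ for each $n\geqslant4$.
\end{theorem}

\begin{theorem}\label{thm:hyper}
A hyperelliptic Mukai variety $X$ of dimension $n\geqslant3$ is one of the following.

{\rm1)} A sextic in $\PP(1^3,2^{n-2},3)$, a sextic in $\PP(1^{n+1},3)$, or a double covering of a quadric in $\PP^{n+1}$ branched over a quartic section.

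{\rm2)} The anticanonical model of a double covering of $\FF(d_1,\dots,d_n)$ that has canonical singularities and is branched over a member of $|4M-(2f-4)L|$. Either $(d_i)$ is the triple of one of $H_4,\dots,H_{47}$ followed by zeros, or $n\geqslant4$ and $(d_i)=(1^4,0^{n-4})$.

All the cases occur. There are $48$ of them for each $n\geqslant4$.
\end{theorem}

\begin{theorem}\label{thm:tri}
A trigonal Mukai variety $X$ of dimension $n\geqslant3$ is one of the following.

{\rm1)} A quartic in $\PP^{n+1}$, a complete intersection of type $(2,3)$ in $\PP^{n+2}$, or a quintic in $\PP(1^3,2^{n-1})$.

{\rm2)} The image under $\varphi_{|M|}$ of a member of $|3M-(f-2)L|$ on $\FF(d_1,\dots,d_{n+1})$ with canonical singularities. Either $(d_i)$ is the quadruple of one of $T_4,\dots,T_{69}$ followed by zeros, or $n\geqslant4$ and $(d_i)=(1^5,0^{n-4})$.

All the cases occur. There are $70$ of them for each $n\geqslant4$.
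\end{theorem}

Recall that property $N_0$ means that $|H|$ gives a projectively normal embedding. Property $N_p$ means that, in addition, the $i$-th module in the minimal free resolution of the homogeneous coordinate ring is generated in degree $i+1$ for $1\leqslant i\leqslant p$. Thus Theorems~\ref{thm:tetra}--\ref{thm:tri} list all Mukai varieties for which $N_2$ fails. In particular, they list all Mukai varieties with $H^n\leqslant10$.

\begin{corollary}\label{cor:Np}
A Mukai variety has property $N_0$, $N_1$, $N_2$ or $N_3$ as soon as $H^n$ exceeds $40$, $54$, $64$ or $70$ respectively. Each bound is sharp in every dimension $n\geqslant3$.
\end{corollary}

\begin{remark}
The degrees of tetragonal Mukai varieties are $8,10,\dots,50$, $54$, $56$ and $64$. We do not claim that case 1) of Theorem~\ref{thm:tetra} gives a single irreducible family for each $d$. We also do not classify the varieties of the fourth class.
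\end{remark}

\begin{remark}
Tetragonal canonical curves were described by Schreyer \cite{S1}, and the corresponding K3 surfaces by Stevens \cite{St} and Johnsen--Knutsen \cite{JK}. Takeuchi \cite{Ta} treated smooth weak Fano 3-folds with a small anticanonical map and an extremal fibration into quartic del Pezzo surfaces. For $g=6$ the varieties of Theorem~\ref{thm:tetra} are Gushel--Mukai varieties, and this case can also be obtained from \cite{DK}. The method of bounding a scroll by the monomials that must occur in the equations comes from \cite{Is,Re,PCS}. The additional difficulty in the tetragonal case is that the quadrics through $X$ no longer cut out the ambient scroll. We construct the ambient variety for each K3 section and then show that these varieties fit together.
\end{remark}

\section{Preliminaries}

We work over $\mathbb C$. For a projective scheme $Z$, we write $I_Z$ for its homogeneous ideal and $I_m(Z)$ for the part of degree $m$.

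Let $X$ be a Mukai variety and let $R=\bigoplus_{k\geqslant0}H^0(X,kH)$. By Kawamata--Viehweg vanishing and duality, $H^i(X,kH)=0$ if $0<i<n$, and also if $i=n$ and $k\geqslant0$. Hence $R$ is Gorenstein and $\Spec R$ has rational singularities \cite[\S\,3.1]{Ko}. It follows that the cone $\Proj R[y]$ is a Mukai variety of dimension $n+1$ with the same general curve sections.

A general surface section of $X$ is a K3 surface with Du Val singularities. If $n-1$ elements of $R_1$ cut out a smooth curve $C$, then they form a regular sequence, and the quotient of $R$ is the canonical ring of $C$. So $X$ and $C$ have the same graded Betti numbers. The division into classes in \S\,1 therefore follows from the next theorem. As usual, curves of genus $2$ or $3$ have Clifford index $0$ if they are hyperelliptic, and $1$ otherwise.

\begin{theorem}\label{thm:curves}
Let $C$ be a smooth curve. If $\Cliff(C)\leqslant p$, then $N_p$ fails for $K_C$ {\rm\cite[Appendix]{Gr}}. The converse holds for $p\leqslant2$ {\rm(}Noether, Petri, {\rm\cite{Vo,S2})}, and for all $p$ if $C$ lies on a smooth K3 surface {\rm\cite{AF}}. If $\Cliff(C)=1$ and $g\geqslant5$, then the quadrics through the canonical curve cut out a surface of degree $g-2$. It is the scroll of a $g^1_3$ or, for a plane quintic, the Veronese surface.
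\end{theorem}

A variety of minimal degree is a projective space, a quadric, a cone over the Veronese surface, or the image $Y$ of a scroll $\FF$ under $\psi=\varphi_{|M|}$ \cite{EH}. The morphism $\psi$ is an isomorphism away from the vertex $Z$ of $Y$, and $\psi^{-1}(Z)=\PP^1\times Z$. If $f\geqslant3$, then $Y$ has only one ruling by linear spaces of codimension one.

Let $t_0,t_1$ be coordinates on $\PP^1$, and let $x_i\in H^0(\FF,M-d_iL)$ be the coordinates on the fibres. The sections of $mM-bL$ are the forms of degree $m$ in the $x_i$ in which the coefficient of $x_{i_1}\cdots x_{i_m}$ is a form in $t_0,t_1$ of degree $d_{i_1}+\dots+d_{i_m}-b$ \cite[Chapter~2]{Re}. We call the monomial \emph{admissible} for $|mM-bL|$ if this degree is non-negative. Lowering an index preserves admissibility.

\begin{theorem}[{\cite[\S\S\,2, 4, 6]{S1}}]\label{thm:Sch}
Let $(k,m,r)$ be $(3,3,1)$ or $(4,2,2)$. Let $C\subset\PP^{g-1}$ be a smooth canonical curve of genus $g\geqslant5$ with a complete free pencil $|A|$ of degree $k$. The spans of the divisors in $|A|$ are the fibres of a scroll $\FF_C$ of dimension $r+1$, with $f=g-k+1$. The ideal of its image $Y_C$ is generated by the minors of the $2\times f$ matrix of the multiplication $H^0(A)\otimes H^0(K_C-A)\to H^0(K_C)$. The curve $C\subset\FF_C$ is the complete intersection of $r$ divisors $Q_i\in|mM-b_iL|$ with $\sum b_i=f-2$. The direct image of $\mathcal I_C(mM)$ on $\PP^1$ is $\cN_C=\bigoplus\cO_{\PP^1}(b_i)$.
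\end{theorem}

\begin{theorem}[{\cite{GL}, \cite[Lemma 8.3]{Kn}; see also \cite{JK}}]\label{thm:GL}
Let $C$ be a smooth curve of genus $g$ on a smooth K3 surface, and assume that $c=\Cliff(C)<\lfloor(g-1)/2\rfloor$. Then the surface contains a smooth irreducible curve $D$ with
$$
0\leqslant D^2\leqslant c+2,\qquad C\cdot D=D^2+c+2,
$$
and $C\sim2D$ if $D^2=c+2$.
\end{theorem}

We now prove three auxiliary statements. The first two lift information from a curve section to the whole variety.

\begin{lemma}\label{lem:comp}
Let $X\subset\PP^{g+n-2}$ be a non-hyperelliptic Mukai variety, and let $J\subset I_2(X)$ be a subspace. Assume that $J$ cuts out an integral scheme $Z_\Lambda$ on a general linear space $\Lambda$ of codimension $n-1$. Then $X$ lies in an irreducible variety $Z$ on which $J$ vanishes and whose general section $Z\cap\Lambda$ is $Z_\Lambda$.
\end{lemma}

\begin{proof}
Let $B$ be the base scheme of $J$. Each component of $B$ of dimension at least $n-1$ contributes its own components to $B\cap\Lambda=Z_\Lambda$. So there is just one such component $Z$. It contains $X$ because $X\subset B$.
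\end{proof}

\begin{proposition}\label{prop:lift}
Let $X\subset\PP^{g+n-2}$ be a non-hyperelliptic Mukai variety or, for $n=2$, a surface section of one with Du Val singularities. Let $C=X\cap\Lambda$ be a smooth curve section as in Theorem~\ref{thm:Sch}, with all $b_i\geqslant0$. Assume that $X$ is cut out as a scheme by forms of degree $m$. Assume also that $X\subset\psi(\FF)$ for a scroll $\FF$ of dimension $n+r$ with $\psi^{-1}(\Lambda)=\FF_C$.

Then $V=\psi^{-1}(X)$ is the complete intersection of $r$ divisors $Q_i\in|mM-b_iL|$, and every element of $I_m(X)$ restricts to $\FF$ as $\sum p_i(t_0,t_1)Q_i$ with $\deg p_i=b_i$. Moreover, $V$ has canonical singularities, and $V\to X$ is birational and crepant.
\end{proposition}

\begin{proof}
Write $\FF=\Proj(\cE)$, and let $\cN\subset\Sym^m\cE$ be the subsheaf generated by $I_m(X)$. The map $I_m(X)\to I_m(C)$ is onto because $X$ is arithmetically Cohen--Macaulay. The map $I_m(C)\to H^0(\cN_C)$ is onto because all sections of $mM$ on $\FF_C$ come from forms of degree $m$. Since $\cN_C$ is globally generated, restriction gives a surjection $\cN\to\cN_C$.

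Let $V'\subset\FF$ be the strict transform of $X$. It contains $C$, so it dominates $\PP^1$. For a general $t\in\PP^1$, choose $r$ elements of $I_m(X)$ that cut out the $k$ points of $C_t$ on the $r$-plane $(\FF_C)_t$. In $\FF_t$ they define a complete intersection of codimension $r$ and degree $m^r=k$ containing $V'_t$. But $V'_t$ has pure codimension $r$ and meets that $r$-plane in $k$ distinct points. Hence $V'_t$ equals this complete intersection. So $\cN$ has rank at most $r$, and $\cN\cong\cN_C$.

The summands of $\cN$ give the equations $Q_i$, and these generate the ideal sheaf of $V$. We have just seen that $V_t=V'_t$ for general $t$. As a set, $V$ is the union of $V'$ and $\PP^1\times(X\cap Z)$, where $Z$ is the vertex of $\psi(\FF)$. So every component of $V$ dominates $\PP^1$, and $V$ is irreducible and generically reduced. It has codimension $r$, so it is a complete intersection and is reduced. Thus $V=V'$.

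Let $h\colon V\to X$ be the induced birational morphism. As $K_\FF\sim-(n+r)M+(f-2)L$, adjunction gives $\omega_V\cong\cO_V((2-n)M)\cong h^*\omega_X$. On the normalization $\nu\colon V^\nu\to V$ we get $K_{V^\nu}\sim\nu^*h^*K_X-\Delta$, where $\Delta\geqslant0$ is the conductor. Since $X$ is normal, $\Delta$ is exceptional over $X$. Since $X$ is canonical, $\Delta=0$. Hence $V$ is normal, $h$ is crepant, and $V$ is canonical.
\end{proof}

The last statement replaces the case-by-case study of singularities in \cite{PCS}. For a prime divisor $E$ over $\FF$, let $a(E)$ be its log discrepancy, and put $w_i=\ord_E(x_i)\geqslant0$. For a linear system $\cL$, let $\ord_E\cL$ be the order of a general member along $E$. If $x_{i_1}\cdots x_{i_m}$ is admissible for the complete system $\cL$, then $\ord_E\cL\leqslant w_{i_1}+\dots+w_{i_m}$.

\begin{lemma}\label{lem:can}
Let $\cL_1,\dots,\cL_r$ be non-empty linear systems on $\FF$, where $r\leqslant2$, and let $0<\theta<1$.

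{\rm1)} If $\sum_j\ord_E\cL_j\leqslant\theta\sum w_i$ for all $E$, then general members $Q_j\in\cL_j$ meet in codimension $r$, and their intersection is normal with canonical singularities.

{\rm2)} If $\frac12\ord_E\cL_1\leqslant\theta\sum w_i$ for all $E$, then a double covering of $\FF$ branched over a general member of $\cL_1$ is normal with canonical singularities.
\end{lemma}

\begin{proof}
The divisors $x_i=0$ have simple normal crossings, so $\sum w_i\leqslant a(E)$. Thus the left-hand side of each hypothesis is less than $a(E)$. Take a log resolution $\pi\colon U\to\FF$ of the systems. Write $\pi^*Q_j=N_j+F_j$, where $F_j$ is the fixed part and $N_j$ is a general member of a free system.

In case 2) we see that the pair $(\FF,\frac12Q_1)$ is Kawamata log terminal. So is the double covering \cite[Proposition~5.20]{KM}. Being Gorenstein, it is canonical.

In case 1) the divisor $G=K_{U/\FF}-\sum F_j$ is effective, since its coefficients are integers greater than $-1$. In particular, the $F_j$ are exceptional and $(\FF,Q_1)$ is purely log terminal. Hence $Q_1$ is normal \cite[Proposition~5.51]{KM}. If $r=2$, then
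$$
K_{N_1}+N_2|_{N_1}=\pi^*\bigl(K_{Q_1}+Q_2|_{Q_1}\bigr)+G|_{N_1}.
$$
The divisor $N_2|_{N_1}$ is smooth, and none of its components lies in the exceptional locus of $\pi$. So $(Q_1,Q_2|_{Q_1})$ is purely log terminal, and $Q_1\cap Q_2$ is reduced and normal. For either value of $r$, the morphism $\bigcap N_j\to\bigcap Q_j$ is a resolution whose discrepancy divisor is the restriction of $G$. This divisor is effective.
\end{proof}

\section{Proof of Theorem~\ref{thm:tetra}}

Let $X\subset\PP^{g+n-2}$ be a tetragonal Mukai variety. Then $g\geqslant5$, and every smooth curve section has Clifford index $2$. In particular, every $g^1_4$ on such a curve is complete and free. Call a surface section \emph{good} if it has at most Du Val singularities.

Let $Z$ be $X$, a good surface section or a smooth curve section. Restriction identifies $I_2(Z)$ with $I=I_2(X)$, and it identifies the linear syzygies of $Z$ with those of $X$. For a smooth curve section $C$, let $\Sigma_C\subset I$ be the smallest subspace such that all linear syzygies of $C$ lie in $H^0(K_C)\otimes\Sigma_C$.

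We say that $Z$ is a \emph{quadric section} if its linear span contains an irreducible variety $W\supsetneq Z$ on which all the quadrics in $I$ are proportional. The next lemma justifies the name.

\begin{lemma}\label{lem:W}
Let $Z\subset W$ be a quadric section. Then $I_Z=I_W+(q)$ for a quadric $q$, and $W$ is arithmetically Gorenstein of dimension $\dim Z+1$ and degree $g-1$. If $g\geqslant6$, then $\Sigma_C$ is the hyperplane $I_2(W)\subset I$ for every smooth curve section $C\subset Z$. If $Z=X$, then $W$ is a del Pezzo variety and $g\leqslant10$.
\end{lemma}

\begin{proof}
Since $I$ generates $I_Z$ and $W\ne Z$, the space $I_2(W)$ is a hyperplane in $I$. Any $q\in I$ outside it satisfies $I_Z=I_W+(q)$, and $q$ is not a zero divisor modulo $I_W$. So $W$ is arithmetically Gorenstein. The $h$-vector of $Z$ is $(1,g-2,g-2,1)$, so that of $W$ is $(1,g-3,1)$.

Let $g\geqslant6$. Then $W$ has codimension at least $3$. The self-duality of its resolution shows that $I_W$ is generated by quadrics and that their syzygies are generated by linear ones. The equations of the span of $C$, together with $q$, form a regular sequence modulo $I_W$ in any order. Hence the restriction $I'$ of $I_W$ to that span has the same Betti numbers as $I_W$, and $q$ is not a zero divisor modulo $I'$.

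It follows that $q$ occurs in no linear syzygy of $C$, that is, $\Sigma_C\subset I_2(W)$. On the other hand, the Koszul relations among the generators of $I'$ are combinations of linear syzygies, and they involve all of $I_2(W)$. So $\Sigma_C=I_2(W)$.

Let $Z=X$. The affine cone over $X$ has rational singularities and is a Cartier divisor in the affine cone over $W$. By Elkik's theorem \cite{El}, the latter cone has rational singularities near the vertex, and hence everywhere. So $W$ has canonical Gorenstein singularities. Adjunction for the graded rings gives $\omega_W\cong\cO_W(-n)$. A general surface section of $W$ is a del Pezzo surface with Du Val singularities, so $g-1\leqslant9$.
\end{proof}

\begin{lemma}\label{lem:curve}
Let $|A|$ be a $g^1_4$ on a smooth curve section $C$, and let $b_1\geqslant b_2$ be as in Theorem~\ref{thm:Sch}. Then $b_2\geqslant0$. If $b_2=0$, then $C$ is a quadric section. If $b_2\geqslant1$, then $\Sigma_C=I$, and $|A|$ is the only $g^1_4$ on $C$.
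\end{lemma}

\begin{proof}
The quadrics through $C$ restrict to $\FF_C$ as $p_1Q_1+p_2Q_2$ with $\deg p_i=b_i$. Let $W$ be the image of a component of $Q_1$ containing $C$. It is a surface. If $b_2<0$, then all quadrics through $C$ contain $W$, which is impossible. If $b_2=0$, then they are proportional on $W$.

Let $b_2\geqslant1$. The syzygies of $Y_C$ are generated by linear ones, so $I_2(Y_C)\subset\Sigma_C$ as in the previous proof. Take a non-zero $y\in H^0(M-L)$ and a monomial $\mu(t_0,t_1)$ of degree $b_i-1$. Lift $t_0\mu Q_i$ and $t_1\mu Q_i$ to quadrics $q_0$ and $q_1$. The cubic $(t_1y)q_0-(t_0y)q_1$ vanishes on $Y_C$, and this gives a linear syzygy. The linear forms $t_0y$ and $t_1y$ are independent, so $q_0,q_1\in\Sigma_C$. Such quadrics span $I/I_2(Y_C)$. Hence $\Sigma_C=I$.

A curve in $\FF_C$ contracted by $\psi$ would have negative intersection with $Q_1$ and $Q_2$, and so would lie in $C$. Therefore $\FF_C\cong Y_C$. Suppose that $|A'|$ is another $g^1_4$, and take a reduced divisor $\Xi\in|A'|$. It spans a plane $\Pi$. No three of its points are collinear, as $C$ is cut out by quadrics.

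The base point free pencil trick gives $h^0(A+A')\geqslant4$, so $h^0(K_C-A-\Xi)\geqslant g-5$. Thus, in a suitable basis, all but two of the $g-3$ columns of the matrix defining $Y_C$ vanish on $\Pi$. Hence $Y_C\cap\Pi$ contains a conic $\Gamma$ through $\Xi$. The conic is reduced, and each component $\Gamma_0$ of it contains $2\deg\Gamma_0$ points of $\Xi$.

If $L\cdot\Gamma_0>0$, then $Q_i\cdot\Gamma_0<2\deg\Gamma_0$ for both $i$. This forces $\Gamma_0\subset Q_1\cap Q_2=C$, which is absurd. So the connected curve $\Gamma$ lies in a fibre. This fibre is $\Pi$, and therefore $\Xi\in|A|$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:K3}
Let $g\geqslant7$, and let $S$ be a good surface section. Then one of the following holds.

{\rm(A)} $S$ is a quadric section.

{\rm(B)} $S$ lies in the image $Y_S$ of a $4$-dimensional scroll, and every smooth curve section $C\subset S$ has a $g^1_4$ with $b_2\geqslant1$ and $I_2(Y_C)=I_2(Y_S)$.
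\end{lemma}

\begin{proof}
Let $\tS$ be the minimal resolution of $S$, and let $\tH$ be the pull-back of $H$. Smooth curve sections avoid the singular points of $S$, so we regard them as members of $|\tH|$. Theorem~\ref{thm:GL} gives a smooth curve $D\subset\tS$ for which $(D^2,\tH\cdot D)$ is $(0,4)$, $(2,6)$ or $(4,8)$. The system $|D|$ is free \cite{SD}.

\emph{The case $D^2=0$.} Let $C\subset S$ be any smooth curve section, and put $A=D|_C$. The restriction maps
$$
H^0(D)\to H^0(A),\qquad H^0(\tH-D)\to H^0(K_C-A)
$$
are injective. We have $h^0(D)=h^0(A)=2$ and $h^0(K_C-A)=g-3$. Also $h^0(\tH-D)\geqslant g+1-h^0(\tH|_D)=g-3$. So both maps are isomorphisms.

The $2\times(g-3)$ matrix of $H^0(D)\otimes H^0(\tH-D)\to H^0(\tH)$ defines a 4-dimensional scroll $\FF$ whose image $Y_S$ contains $S$. This matrix restricts to the matrix of $Y_C$. Hence $I_2(Y_S)=I_2(Y_C)$, and Proposition~\ref{prop:lift} applies. The sheaf $\cN$ in its proof depends only on $S$ and $\FF$, so $b_1$ and $b_2$ do not depend on $C$. If $b_2\geqslant1$, we are in case (B). If $b_2=0$, then the quadrics through $S$ are proportional on the image of a component of $Q_1$ containing $V$, and we are in case (A).

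\emph{The case $D^2=2$.} The system $|D|$ gives a map $\tS\to\PP^2$ of degree two. Its involution $\iota$ is biregular, and induces the hyperelliptic involution on a general member $D$, which has genus $2$. For $q\in I$ with polar form $q(\cdot,\cdot)$, the expression $\sigma_q(x)=q(x,\iota x)$ defines a section of $\tH+\iota^*\tH$. This line bundle has degree $12$ on $D$.

At a Weierstrass point of $D$, choose a local coordinate $z$ with $\iota(z)=-z$, and a local lift $\gamma(z)$ of $D\to\PP^g$ to $\mathbb C^{g+1}$. Since $q(\gamma(z))=0$, we have
$$
2q\bigl(\gamma(z),\gamma(-z)\bigr)=-q\bigl(\gamma(z)-\gamma(-z)\bigr)=O(z^2).
$$
So either $\sigma_q|_D=0$, or its divisor is twice the sum of the six Weierstrass points. The ratio of two non-zero sections $\sigma_q$ is therefore constant on a general member of $|D|$. Two general points of $\tS$ lie on such a member, so the ratio is constant.

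Let $W$ be the closure of the union of the lines joining the images of $x$ and $\iota x$, for general $x$. It is irreducible and contains $S$. It differs from $S$ because $S$ is not uniruled. As $q(\lambda x+\mu\,\iota x)=2\lambda\mu\,\sigma_q(x)$, the quadrics in $I$ are proportional on $W$. We are in case (A).

\emph{The case $D^2=4$.} Here $\tH\sim2D$. If $D$ is hyperelliptic, then there is an elliptic curve $D'$ with $D\cdot D'=2$ \cite[Theorem~5.2]{SD}. Then $\tH\cdot D'=4$, and we are back in the first case. Otherwise $|D|$ maps $\tS$ birationally onto a quartic in $\PP^3$, and $S$ is the image of this quartic in $W=v_2(\PP^3)\subset\PP^9$. Every quadric through $S$ restricts to a multiple of the equation of the quartic. We are in case (A).
\end{proof}

\begin{proposition}\label{prop:structure}
Either $X$ is a quadric section, or $X=\psi(V)$ for a complete intersection $V=Q_1\cap Q_2\subset\FF(d_1,\dots,d_{n+2})$ with canonical singularities, where $Q_i\in|2M-b_iL|$, $b_1\geqslant b_2\geqslant1$ and $b_1+b_2=f-2$.
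\end{proposition}

\begin{proof}
If $g=5$, then $X$ is a complete intersection of three quadrics, and we let $W$ be the intersection of two of them. It is integral, because a positively graded ring is a domain if its quotient by a homogeneous non-zero-divisor of positive degree is a domain.

Let $g=6$, so that $\dim I=6$. Every smooth curve section $C=X\cap\Lambda$ has a $g^1_4$. Since $b_1+b_2=1$, Lemmas~\ref{lem:curve} and~\ref{lem:W} show that $\Sigma_C$ is a hyperplane in $I$. For $\lambda\in\PP(I^*)\cong\PP^5$, let $U_\lambda$ be the space of linear forms obtained by applying $\lambda$ to the linear syzygies of $X$. Then $\lambda$ annihilates $\Sigma_C$ if and only if $U_\lambda$ vanishes on $\Lambda\cong\PP^5$. If $U_\lambda\ne0$, this is a condition of codimension at least $6$ on $\Lambda$. As $\lambda$ has only five parameters, $U_\lambda=0$ for some $\lambda$. So $\Sigma_C$ does not depend on $C$.

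Let $g\geqslant7$, and let $C$ be a smooth curve section that lies on a good surface section. If $\Sigma_C\ne I$, we say that $C$ has type A and put $J_C=\Sigma_C$. Otherwise we say that $C$ has type B. Then Lemmas~\ref{lem:W}--\ref{lem:K3} show that $C$ has a unique $g^1_4$, with $b_2\geqslant1$, and we put $J_C=I_2(Y_C)$. These definitions refer only to $C$. By the same lemmas, all smooth curve sections of a given good surface have the same type and the same subspace $J_C\subset I$.

Take two general curve sections, with equations $\ell_1,\dots,\ell_{n-1}$ and $\ell'_1,\dots,\ell'_{n-1}$. Replace $\ell_i$ by $\ell'_i$, one index at a time. This gives a chain of smooth curve sections in which any two neighbours lie on a common good surface. Hence the type and the subspace $J=J_C$ are the same for all general $C$.

Suppose that the type is A, or that $g=6$ and $J=\Sigma_C$. By the proof of Lemma~\ref{lem:W}, $J$ cuts out on $\Lambda$ a surface whose graded ring has the ring of $C$ as its quotient by a non-zero-divisor. This surface is therefore integral. By Lemma~\ref{lem:comp}, the hyperplane $J\subset I$ vanishes on an irreducible variety $W\supsetneq X$. So $X$ is a quadric section.

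Suppose that the type is B. Lemma~\ref{lem:comp} gives a variety $Y\supset X$ of dimension $n+2$ with general section $Y\cap\Lambda=Y_C$. It has minimal degree $g-3\geqslant4$. It is not a cone over the Veronese surface, since $Y_C$ is a smooth 3-fold. So $Y=\psi(\FF)$ for a scroll $\FF$. For general $\Lambda$, the preimage $\psi^{-1}(\Lambda)$ is a $\PP^2$-bundle, and it equals $\FF_C$ by the uniqueness of the ruling. Proposition~\ref{prop:lift} completes the proof.
\end{proof}

By Lemma~\ref{lem:W}, the first alternative gives case 1) of the theorem. We now determine which scrolls occur in the second.

\begin{proposition}\label{prop:ineq}
Let $n\geqslant3$ and $b_1\geqslant b_2$. The scroll $\FF(d_1,\dots,d_{n+2})$ contains a complete intersection of divisors $Q_i\in|2M-b_iL|$ with canonical singularities if and only if
\begin{equation}\label{eq:Q}
b_1\leqslant\min(d_1+d_u,\ 2d_2),\qquad b_2\leqslant\min(d_1+d_5,\ d_2+d_u,\ 2d_v)
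\end{equation}
for $(u,v)=(3,4)$ or for $(u,v)=(4,3)$.
\end{proposition}

\begin{proof}
Suppose that such a complete intersection exists. Its general fibre $\Phi=\{q_1=q_2=0\}\subset\PP^{n+1}$ is connected and has canonical singularities. In particular, it is integral and normal, and it lies in no hyperplane. Note that a monomial which is not admissible for $|Q_2|$ occurs in neither equation.

If $2d_2<b_1$, then $x_1$ divides $q_1$. If $d_1+d_3<b_1$, then $q_1$ is a form in $x_1,x_2$. In both cases $q_1$ is a product of linear forms, which is impossible.

If $2d_3<b_2$, then the linear space $x_1=x_2=0$ is a component of $\Phi$, which is impossible. If $d_1+d_5<b_2$, then both equations involve only $x_1,\dots,x_4$. Then $\Phi$ is a cone whose vertex has codimension two in $\Phi$. The transversal singularity has embedding dimension $4$, so it is not Du Val. We conclude that
$$
b_1\leqslant\min(d_1+d_3,\ 2d_2),\qquad b_2\leqslant\min(d_1+d_5,\ 2d_3).
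$$

If $b_2\leqslant2d_4$, then \eqref{eq:Q} holds for $(u,v)=(3,4)$. Otherwise $\Phi$ contains the linear space $x_1=x_2=x_3=0$ as a divisor. Along it we have
$$
dq_j=\ell_{j1}\,dx_1+\ell_{j2}\,dx_2+\ell_{j3}\,dx_3,
$$
where $\ell_{ji}$ is a linear form in $x_4,\dots,x_{n+2}$ that vanishes if $d_i+d_4<b_j$. Since $\Phi$ is normal, $dq_1$ and $dq_2$ are independent at a general point of this divisor. If $d_1+d_4<b_1$, then $dq_1=0$ there. If $d_2+d_4<b_2$, then both differentials are multiples of $dx_1$. So neither inequality holds, and \eqref{eq:Q} is satisfied for $(u,v)=(4,3)$.

Conversely, \eqref{eq:Q} says that $x_1x_u$ and $x_2^2$ are admissible for $\cL_1=|2M-b_1L|$, and that $x_1x_5$, $x_2x_u$ and $x_v^2$ are admissible for $\cL_2=|2M-b_2L|$. A minimum is at most any weighted average. So for every divisor $E$ over $\FF$ we have
\begin{align*}
\ord_E\cL_1&\leqslant\tfrac23(w_1+w_u)+\tfrac13(2w_2),\\
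\ord_E\cL_2&\leqslant\tfrac3{10}(w_1+w_5)+\tfrac3{10}(w_2+w_u)+\tfrac25(2w_v).
\end{align*}
The right-hand sides add up to $\frac{29}{30}(w_1+w_2+w_u)+\frac45w_v+\frac3{10}w_5$. Lemma~\ref{lem:can} applies with $\theta=\frac{29}{30}$.
\end{proof}

We now solve \eqref{eq:Q} subject to $b_1\geqslant b_2\geqslant1$ and $b_1+b_2=f-2$. Put $e=\sum_{i>5}d_i$. Adding a bound for $b_1$ to a bound for $b_2$, we obtain
\begin{equation}\label{eq:abc}
d_2+d_5+e\leqslant d_3+2,\qquad d_3+d_5+e\leqslant d_4+2,\qquad d_3+d_4+e\leqslant d_2+2.
\end{equation}
Indeed, $f-2\leqslant(d_1+d_u)+2d_v$ reads $d_2+d_5+e\leqslant d_v+2$. This gives the first inequality, and also the second if $v=4$. If $u=4$, the second is $f-2\leqslant(d_1+d_4)+(d_2+d_4)$. The third is $f-2\leqslant2d_2+(d_1+d_5)$.

Let $e\geqslant1$. Then $d_5\geqslant1$, and \eqref{eq:abc} forces $d_2=\dots=d_5=e=1$. Now $d_1+3=b_1+b_2\leqslant4$, so $d_1=1$ and $b_1=b_2=2$. This collection satisfies \eqref{eq:Q} and is case 2b).

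Let $e=0$. Then $d_3\geqslant1$, since $1\leqslant b_2\leqslant2d_3$. The inequalities \eqref{eq:abc} say that $d_2-d_3$ and $d_3-d_4$ lie between $0$ and $2-d_5$, and that $d_4\leqslant2+d_2-d_3$. This leaves $44$ quadruples $(d_2,d_3,d_4,d_5)$. After substituting $b_1=f-2-b_2$, our conditions become the following: $b_2$ is a positive integer in
\begin{equation}\label{eq:b2}
[\,d_2+d_4+d_5-2,\ 2d_4\,]\ \cup\ [\,d_2+d_3+d_5-2,\ \min(d_2+d_4,\,2d_3)\,],
\end{equation}
and
\begin{equation}\label{eq:d1}
\max(d_2,\ b_2-d_5,\ 2b_2+2-d_2-d_3-d_4-d_5)\leqslant d_1\leqslant b_2+d_2-d_3-d_4-d_5+2.
\end{equation}
Table~\ref{tab} lists the solutions. For each quadruple it gives the values of $b_2$ allowed by \eqref{eq:b2}, each followed by the range \eqref{eq:d1} of $d_1$, and then the number of solutions. There are $106$ solutions with $d_5=0$, $20$ with $d_5=1$ and one with $d_5=2$, so $127$ in all.

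\begin{table}[ht]
\caption{The $127$ collections. In each case $b_1=f-2-b_2$.}\label{tab}
\small
\begin{tabular}{|c|l|c||c|l|c|}
\hline
$(d_2,d_3,d_4,d_5)$ & $b_2$ [$d_1$] & No. & $(d_2,d_3,d_4,d_5)$ & $b_2$ [$d_1$] & No.\\
\hline
$(1,1,0,0)$ & 1 [2--3] & 2 & $(5,4,2,0)$ & 7 [7--8] & 2\\
$(2,1,0,0)$ & 1 [2--4], 2 [3--5] & 6 & $(6,4,2,0)$ & 8 [8--10] & 3\\
$(3,1,0,0)$ & 2 [3--6] & 4 & $(4,3,3,0)$ & 5 [5], 6 [6] & 2\\
$(2,2,0,0)$ & 2 [2--4] & 3 & $(5,3,3,0)$ & 6 [6--7] & 2\\
$(3,2,0,0)$ & 3 [3--6] & 4 & $(5,4,3,0)$ & 6 [6], 7 [7], 8 [8] & 3\\
$(4,2,0,0)$ & 4 [4--8] & 5 & $(6,4,3,0)$ & 8 [8--9] & 2\\
$(1,1,1,0)$ & 1 [1--2], 2 [3] & 3 & $(6,5,3,0)$ & 9 [9] & 1\\
$(2,1,1,0)$ & 1 [2--3], 2 [2--4] & 5 & $(7,5,3,0)$ & 10 [10--11] & 2\\
$(3,1,1,0)$ & 2 [3--5] & 3 & $(6,4,4,0)$ & 8 [8] & 1\\
$(2,2,1,0)$ & 1 [2], 2 [2--3], 3 [3--4] & 5 & $(7,5,4,0)$ & 10 [10] & 1\\
$(3,2,1,0)$ & 2 [3--4], 3 [3--5], 4 [4--6] & 8 & $(8,6,4,0)$ & 12 [12] & 1\\
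$(4,2,1,0)$ & 4 [4--7] & 4 & $(1,1,1,1)$ & 1 [1], 2 [2] & 2\\
$(3,3,1,0)$ & 2 [3], 4 [4--5] & 3 & $(2,1,1,1)$ & 2 [2--3] & 2\\
$(4,3,1,0)$ & 5 [5--7] & 3 & $(2,2,1,1)$ & 2 [2], 3 [2--3] & 3\\
$(5,3,1,0)$ & 6 [6--9] & 4 & $(3,2,1,1)$ & 4 [3--5] & 3\\
$(2,2,2,0)$ & 2 [2], 3 [3], 4 [4] & 3 & $(2,2,2,1)$ & 3 [2], 4 [3] & 2\\
$(3,2,2,0)$ & 3 [3--4], 4 [4--5] & 4 & $(3,2,2,1)$ & 4 [3--4] & 2\\
$(4,2,2,0)$ & 4 [4--6] & 3 & $(3,3,2,1)$ & 4 [3], 5 [4] & 2\\
$(3,3,2,0)$ & 3 [3], 4 [4], 5 [5] & 3 & $(4,3,2,1)$ & 6 [5--6] & 2\\
$(4,3,2,0)$ & 4 [4--5], 5 [5--6], 6 [6--7] & 6 & $(4,3,3,1)$ & 6 [5] & 1\\
$(5,3,2,0)$ & 6 [6--8] & 3 & $(5,4,3,1)$ & 8 [7] & 1\\
$(4,4,2,0)$ & 4 [4], 6 [6] & 2 & $(2,2,2,2)$ & 4 [2] & 1\\
\hline
\end{tabular}
\end{table}

It remains to prove the converse statements. Let $W$ be a del Pezzo variety of degree $d\geqslant4$. It is arithmetically Cohen--Macaulay and its curve sections are elliptic normal curves, so $I_W$ is generated by quadrics. If $X=W\cap\{q=0\}$ has canonical singularities, then it is a Mukai variety by adjunction. The quadric $q$ occurs in Koszul relations but in no linear syzygy, so $X$ is tetragonal. Examples for all $n$ and $d$ are general quadric sections of cones over smooth del Pezzo surfaces.

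For each collection in case 2), Proposition~\ref{prop:ineq} provides a complete intersection $V$ with canonical singularities. Having canonical Gorenstein singularities is an open condition \cite{El}, so all such $V$ form an irreducible family. Take any of them. It is irreducible, being normal with connected fibres over $\PP^1$. We have $-K_V\sim(n-2)M|_V$ and $(M|_V)^n=2f+4$. So $X=\Proj\bigoplus_kH^0(V,kM)$ is a Mukai variety with $g=f+3\geqslant7$, and $V\to X$ is crepant.

A general curve section $C$ has a map of degree $4$ to $\PP^1$, and the sections of $M|_C=K_C$ separate the points of a general fibre. If $C$ were hyperelliptic, the Castelnuovo--Severi inequality would force this map to factor through the canonical map, which is impossible. The same inequality excludes a $g^1_3$, since $g\geqslant7$. Hence $\Cliff(C)=2$, and $X$ is tetragonal. The injection $H^0(\FF,M)\to H^0(X,H)$ is an isomorphism, as both spaces have dimension $f+n+2$. Thus $X=\psi(V)$.

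Finally, by Lemma~\ref{lem:curve} the $g^1_4$ on $C$ is unique and $\Sigma_C=I$. By Lemma~\ref{lem:W}, the second fact shows that $X$ does not belong to case 1). The first shows that $X$ determines $b_1$, $b_2$ and the variety $\psi(\FF)$, which is swept out by the $Y_C$. So $X$ determines the $d_i$ as well, and the families are disjoint. Theorem~\ref{thm:tetra} is proved.

\begin{example}
The largest degree $64$ corresponds to $\FF(12,8,6,4,0)$ and $(b_1,b_2)=(16,12)$. Here all the inequalities \eqref{eq:Q} with $(u,v)=(4,3)$ are equalities. The five monomials used above give the equations
$$
x_1x_4+x_2^2=x_1x_5+x_2x_4+x_3^2=0
$$
of a quartic del Pezzo surface with a point of type $\mathbb D_5$. The analogous surfaces for $H_{47}$ and $T_{69}$ have points of type $\mathbb E_7$ and $\mathbb E_6$ \cite{PCS}.
\end{example}

\section{Proof of Theorems~\ref{thm:hyper} and~\ref{thm:tri}}

The cases 1) of both theorems occur for $n=3$ by \cite{PCS}, and for all $n$ by taking cones. We must show that the lists are complete and that the cases 2) occur.

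\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
Restricting to a general curve section, we see that $\varphi=\varphi_{|H|}$ is a double covering of a variety $Y\subset\PP^{g+n-2}$ of minimal degree $g-1$. Write $\varphi_*\cO_X=\cO_Y\oplus\cO_Y(-B)$, where $B$ is a Weil divisor, and let $H_Y$ be the hyperplane class. Computing $\varphi_*\omega_X$ by duality and by the projection formula, we get
$$
\cO_Y(K_Y)\oplus\cO_Y(K_Y+B)\cong\cO_Y\bigl((2-n)H_Y\bigr)\oplus\cO_Y\bigl((2-n)H_Y-B\bigr).
$$
The curve sections of $Y$ are rational, so $K_Y\not\sim(2-n)H_Y$. By the Krull--Schmidt theorem, $K_Y+B\sim(2-n)H_Y$. If $Y$ is $\PP^n$, a quadric, or the cone $\PP(1^3,2^{n-2})$ over the Veronese surface, then $\cO_Y(B)$ is $\cO(3)$, $\cO(2)$ or $\cO(3)$ respectively. This is case 1).

Otherwise $Y=\psi(\FF)$, where $\FF=\FF(d_1,\dots,d_n)$ and $f=g-1\geqslant3$. Let $\pi\colon V\to\FF$ be the normalization of $\FF$ in the function field of $X$. It is a double covering with a reduced branch divisor $\Delta$, and there is a birational morphism $h\colon V\to X$. If $d_2>0$, then $\psi$ and $h$ are small. So $h$ is crepant and $\Delta\sim4M-(2f-4)L$.

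If $d_2=0$, then $\psi$ contracts the divisor $E\sim M-fL$. For some integer $a$ we have
$$
\Delta\sim4M-(2f-4)L+2aE,\qquad K_V\sim h^*K_X+a\pi^*E.
$$
Here $a\geqslant0$ because $X$ is canonical. A general contracted curve $\ell\subset E$ has $M\cdot\ell=0$, $L\cdot\ell=1$ and $E\cdot\ell=-f$. Since $\Delta$ is reduced, $\Delta\cdot\ell\geqslant-f$, that is, $2af\leqslant4-f$. So $a=0$, and we reach the same conclusion. In both cases $V$ has canonical singularities.

If $x_1x_2^3$ is not admissible for $|\Delta|$, then $x_1^2$ divides the equation of $\Delta$, which is impossible. If $x_1^3x_3$ is not admissible, then the equation involves no $x_i$ other than $x_1,x_2$. In that case $\Delta$ has multiplicity $4$ along a subvariety of codimension two in $\FF$, and $V$ is not canonical. So both monomials are admissible, which is the condition \eqref{eq:H}.

Conversely, \eqref{eq:H} implies that for every divisor $E'$ over $\FF$ we have
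$$
\tfrac12\ord_{E'}|\Delta|\leqslant\tfrac12\bigl(\tfrac35(w_1+3w_2)+\tfrac25(3w_1+w_3)\bigr)=\tfrac9{10}(w_1+w_2)+\tfrac15w_3.
$$
By Lemma~\ref{lem:can}, a general $V$ is canonical. Since $-K_V\sim(n-2)\pi^*M$, its anticanonical model is a Mukai variety. Its curve sections are double coverings of $\PP^1$, so it is hyperelliptic.

Put $e=\sum_{i>3}d_i$. For $e=0$, the solutions of \eqref{eq:H} are those of Theorem~\ref{thm:PCS}. In general \eqref{eq:H} reads
$$
d_1+2d_3+2e\leqslant d_2+4,\qquad 2d_2+d_3+2e\leqslant d_1+4.
$$
If $e\geqslant1$, the first inequality gives $d_3=e=1$ and $d_1=d_2$. The second then gives $d_1=1$. So the only further solution is $(1^4,0^{n-4})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tri}]
For $g=3$ and $g=4$, the Betti numbers show that $X$ is a quartic or a complete intersection of type $(2,3)$. Let $g\geqslant5$. By Theorem~\ref{thm:curves} and Lemma~\ref{lem:comp} with $J=I_2(X)$, the variety $X$ lies in a variety $Y$ of dimension $n+1$ and minimal degree $g-2$. If $Y$ is the cone $\PP(1^3,2^{n-1})$ over the Veronese surface, then $H^n=10$, and so the Weil divisor $X\subset Y$ has weighted degree $5$.

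Otherwise $Y$ is the image of $\FF(d_1,\dots,d_{n+1})$ with $f=g-2\geqslant3$, and its general surface section is the scroll of the $g^1_3$ on $C$. By Petri's theorem, $I_X$ is generated by quadrics and cubics. So Proposition~\ref{prop:lift} applies, and $X=\psi(V)$ for some $V\in|3M-(f-2)L|$ with canonical singularities.

A general fibre of $V$ is a cubic hypersurface with canonical singularities. If $x_2^3$ is not admissible, then $x_1$ divides its equation. If $x_1x_3^2$ is not admissible, then the cubic is singular along its divisor $x_1=x_2=0$. If $x_1^2x_4$ is not admissible, then it is a cone over a plane cubic. None of these is possible, so \eqref{eq:T} holds.

Conversely, \eqref{eq:T} implies that for every divisor $E$ over $\FF$ we have
$$
\ord_E|V|\leqslant\tfrac3{10}(3w_2)+\tfrac9{20}(w_1+2w_3)+\tfrac14(2w_1+w_4)\leqslant\tfrac{19}{20}\sum w_i.
$$
By Lemma~\ref{lem:can}, a general $V$ is canonical. Its anticanonical model is a Mukai variety whose curve sections have genus $f+2\geqslant5$ and carry a free $g^1_3$. So this model is trigonal. It equals $\psi(V)$ by a count of sections, as in \S\,3.

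Put $e=\sum_{i>4}d_i$. For $e=0$, the solutions of \eqref{eq:T} are those of Theorem~\ref{thm:PCS}. In general \eqref{eq:T} reads
$$
d_2+d_4+e\leqslant d_3+2,\qquad d_1+d_3+d_4+e\leqslant2d_2+2,\qquad d_2+d_3+e\leqslant d_1+2.
$$
If $e\geqslant1$, the first inequality gives $d_4=e=1$ and $d_2=d_3$. The second then gives $d_1=d_2$, and the third gives $d_1=1$. So the only further solution is $(1^5,0^{n-4})$.
\end{proof}

\section{Degree and syzygies}

Here we prove Corollary~\ref{cor:Np}. The largest degrees in Theorems~\ref{thm:hyper}, \ref{thm:tri} and~\ref{thm:tetra} are $40$, $54$ and $64$, and they are attained for every $n\geqslant3$. This proves the statements on $N_0$, $N_1$ and $N_2$.

The statement on $N_3$ follows from known results. General linear sections and cones preserve the Betti numbers, so we may assume that $n=3$. If $H^3>70$, then $X$ is $\PP(1^3,3)$ or $\PP(1^2,4,6)$ by Theorem~\ref{thm:Pr}. Let $\tS$ be the minimal resolution of a general anticanonical surface. In the first case $\tS$ is a double plane, and $\tH$ is the pull-back of $\cO_{\PP^2}(6)$. In the second case $\tS$ is an elliptic surface with fibre $F$ and section $\Gamma$, and $\tH\sim12F+6\Gamma$.

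In both cases $\tH\cdot D$ is even for every curve $D$, whereas $D^2+5$ is odd. By Theorem~\ref{thm:GL}, we have $\Cliff(C)\ne3$. Smaller values are excluded by the bounds above. So $\Cliff(C)\geqslant4$, and $N_3$ holds by Theorem~\ref{thm:curves}.

For sharpness, project the anticanonically embedded $\PP(1^2,4,6)$ from a singular cDV point. The image is an anticanonically embedded Fano 3-fold of degree $70$ with canonical Gorenstein singularities \cite{Ka}. The surfaces of the pencil $|\cO(1)|$ have degree $6$ and pass through the centre of projection, so their images have degree at most $5$. They cut out a pencil of degree at most $5$ on a general curve section $C$. Hence $\Cliff(C)\leqslant3$, and $N_3$ fails. Corollary~\ref{cor:Np} is proved.

\end{document}
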